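\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}

\newcommand{\ie}{\mathrm{i}}
\newcommand{\dif}[1]{\,\mathrm{d}#1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSP}{\mathcal{SP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tk}{\widetilde{\kappa}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal conditional estimates for $L$-functions]{Optimal constants in conditional estimates for $L$-functions in the Selberg class}
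\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be a function in the Selberg class that has a polynomial Euler product and satisfies the Generalized Riemann Hypothesis. We bound $\log|\cL(\sigma+\ie t)|$ from both sides, with the best possible leading constant for each fixed $\sigma\in(1/2,1)$ and the best possible second term on and near the critical line. Both constants come from one extremal problem, and they improve the known bounds for the Riemann zeta-function. We show that they cannot be lowered by constructing, under the Riemann Hypothesis, elements of the class that come arbitrarily close to them. For the full Selberg class, we replace the loss $(\log|t|)^{\varepsilon}$ in a theorem of Paloj\"arvi and Simoni\v{c} by $(\log\log|t|)^{\sigma-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Selberg class}
The Selberg class $\cS$, see~\cite{Sel}, is the set of Dirichlet series $\cL(s)=\sum_{n\geq1}a(n)n^{-s}$, $s=\sigma+\ie t$, with four properties:
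\begin{enumerate}[(i)]
\item $a(n)\ll_\varepsilon n^\varepsilon$ for every $\varepsilon>0$;
\item $(s-1)^{m_\cL}\cL(s)$ is entire of finite order for some (least) integer $m_\cL\geq0$;
\item a completion $\mathfrak{L}(s)=\cL(s)Q^s\prod_j\Gamma(\lambda_js+\mu_j)$, with finitely many factors, $Q,\lambda_j>0$ and $\Re\mu_j\geq0$, satisfies $\mathfrak{L}(s)=\omega\overline{\mathfrak{L}(1-\bar s)}$ with $|\omega|=1$;
\item $\log\cL(s)=\sum_nb(n)n^{-s}$, where $b$ is supported on prime powers and $b(n)\ll n^\theta$ for some $\theta<1/2$.
\end{enumerate}
We exclude $\cL\equiv1$ and put $\Lambda_\cL(n)=b(n)\log n$. The degree is $d=2\sum_j\lambda_j$ and the conductor is $q=(2\pi)^dQ^2\prod_j\lambda_j^{2\lambda_j}$. Throughout,
\[
\tau=q\left(\frac{|t|}{2\pi}\right)^d,\qquad \ell=\log\tau,\qquad \beta=\sigma-\frac12.
\]
The subclass $\cSP$ consists of those $\cL$ that have a polynomial Euler product $\prod_p\prod_{j=1}^m(1-\alpha_j(p)p^{-s})^{-1}$ of some order $m$. In that case $|a(p)|\leq m$. By GRH for $\cL$ we mean that $\cL(s)\neq0$ for $\sigma>1/2$, and RH is this statement for $\zeta(s)$.

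\subsection{Earlier upper and lower bounds}
Littlewood~\cite{Lit24,Lit25} deduced from RH that
\[
\log\left|\zeta\left(\tfrac12+\ie t\right)\right|\leq(C+o(1))\frac{\log t}{\log\log t}
\quad\text{and}\quad
\log\zeta(\sigma+\ie t)\ll_\sigma\frac{(\log t)^{2-2\sigma}}{\log\log t}\quad\left(\tfrac12<\sigma<1\right).
\]
Chandee and Soundararajan~\cite{CS} obtained $C=\frac12\log2$, and Carneiro and Milinovich~\cite{CM} obtained the second term $0.8271\log t/(\log\log t)^2$. Two-sided bounds in the strip are due to Carneiro and Chandee~\cite{CC}. Bui and Florea~\cite{BF} refined them near the critical line, and Chirre~\cite{Chi} extended them to entire $L$-functions. On the $1$-line, Dong, Yang, Zhao and Zhou~\cite[Theorem~1.18]{DYZZ} recently sharpened the secondary terms.

Paloj\"arvi and Simoni\v{c}~\cite{PS1,PS2} studied the question in $\cS$. Under GRH for $\cL$ and RH, their main theorem~\cite[Theorem~1]{PS2} places $\log|\cL(s)|$ between the quantities $\frac{\ell}{2\log\ell}\log(1\pm\ell^{1-2\sigma})$, up to terms whose size is roughly $\ell^{2-2\sigma+2\varepsilon}$. They remove $\varepsilon$ only under further assumptions on $a(p)$; see also~\cite[Proposition~1.1]{AP}. For $\cL\in\cSP$ and fixed $\sigma$, they prove in~\cite[Theorem~3]{PS2} that
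\begin{equation}\label{eq:PS}
\bigl|\log|\cL(s)|\bigr|\leq\frac12\left(1+m\frac{2\sigma-1}{\sigma(1-\sigma)}+o(1)\right)\frac{\ell^{2-2\sigma}}{\log\ell}.
\end{equation}

Here we determine the constant that belongs in~\eqref{eq:PS}, and also the second term near the critical line. The relevant primes have size about $(\ell/m)^2$, and their contribution is subject to two constraints. The bound on $a(p)$ limits its density, while the density of zeros limits its Fourier transform. This gives an extremal problem, related in spirit to those in~\cite{LLS,CMS}. Our construction shows that the axioms and GRH impose no third constraint.

Several ingredients are borrowed. Interpolation between vertical lines goes back to Littlewood. We use a short resonator and moments of prime sums as in~\cite{Sound08,Sound09}, and Selberg's weights~\cite[Section~14.20]{Tit}. Euler products with prescribed zeros, but without a functional equation, were built in~\cite{DMV,Seip}. Over function fields, Ulmer~\cite{Ulm} showed that an explicit formula bound for the order of vanishing can be attained.

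The results are stated in Section~\ref{sec:Main}. Section~\ref{sec:Conn} reduces the estimates near the critical line to an estimate for $\cL'/\cL$ on one vertical line. Section~\ref{sec:Extr} treats the extremal problem, Section~\ref{sec:Primes} the sums over primes, and Section~\ref{sec:Constr} the construction. Section~\ref{sec:Proofs} completes the proofs.

\subsection{Notation}
We write $\br{y}=2+|y|$ and $\widetilde f(z)=\int_\R f(v)e^{-zv}\dif v$. We fix a smooth non-increasing function $\Psi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $U>0$ and $\sigma\geq1/2$ let
\begin{equation}\label{eq:M}
\cM^\pm(\sigma,U)=\frac1U\log\left(1\pm e^{-\beta U}\right)=\pm\int_\beta^\infty\frac{\mathrm{d}x}{e^{xU}\pm1},
\end{equation}
with $\cM^-(1/2,U)=-\infty$. For $0<U\leq U'$ we have
\begin{equation}\label{eq:Mgain}
|\cM^\pm(\sigma,U)|\geq\frac{U'}{U}|\cM^\pm(\sigma,U')|
\qquad\text{and}\qquad
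|\cM^\pm(\sigma,U)|\geq\frac{e^{-\beta U}}{2U}.
\end{equation}
Let $\cK$ be the set of complex-valued $\kappa\in C_c^\infty(\R)$ such that
\[
|\kappa(v)|\leq e^{v/2}\quad(v\in\R)\qquad\text{and}\qquad|\tk(\ie y)|\leq1\quad(y\in\R).
\]
Our two constants are
\[
\sC(\sigma)=\sup\left\{\left|\tk\left(\sigma-\tfrac12\right)\right|:\kappa\in\cK\right\},
\qquad
\sfc=\sup\left\{\tk'(0):\kappa\in\cK,\ \tk(0)=1\right\}.
\]
In the second set $\tk'(0)$ is real, because $|\tk(\ie y)|$ is maximal at $y=0$.

\section{The main results}\label{sec:Main}

In all statements $\cL$ is fixed and $|t|\to\infty$. We first locate the constants. Below, $\gamma_0$ is Euler's constant.

\begin{proposition}\label{prop:Const}
We have $\sfc=\lim_{\sigma\downarrow1/2}\beta^{-1}\log\sC(\sigma)$. For $1/2<\sigma<1$,
\[
\Gamma(1-\sigma)\sin\left(\frac{\pi\sigma}{2}\right)\left(\frac2\pi\right)^{1-\sigma}\leq\sC(\sigma)<\frac{\sigma}{1-\sigma},
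\qquad
3.9858\ldots=\gamma_0+\frac\pi2+\log2\pi\leq\sfc<4.
\]
\end{proposition}

Numerically, the two bounds for $\sC(\sigma)$ differ by less than $0.3\%$.

\subsection{Results for the Riemann zeta-function}

\begin{corollary}\label{cor:Zeta}
Assume RH. For fixed $\sigma\in(1/2,1)$,
\[
|\log\zeta(\sigma+\ie t)|\leq\left(\frac{\sC(\sigma)}2+o(1)\right)\frac{(\log t)^{2-2\sigma}}{\log\log t}.
\]
On the critical line,
\[
\log\left|\zeta\left(\tfrac12+\ie t\right)\right|\leq\frac{\log2}{2}\frac{\log t}{\log\log t}+\left(\frac{\sfc\log2}{4}+o(1)\right)\frac{\log t}{(\log\log t)^2}.
\]
\end{corollary}

At $\sigma=3/4$ the first constant lies between $1.496$ and $1.5$, whereas~\eqref{eq:PS} gives $11/6$. The constant $\frac14\sfc\log2$ lies between $0.6907$ and $0.6932$. It replaces $0.9541$ from~\cite{PS2} and $0.8271$ from~\cite{CM}.

\subsection{General estimates for $\cL\in\cS$}
The first theorem needs neither RH nor any assumption on $a(p)$ beyond the axioms.

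\begin{theorem}\label{thm:Full}
Let $\cL\in\cS$ satisfy GRH, and let $|t|$ be sufficiently large.
\begin{enumerate}[(a)]
\item There is a constant $C_\cL$ such that, with $U=2\log\ell-\log\log\ell-C_\cL$,
\begin{equation}\label{eq:TwoSided}
\ell\,\cM^-(\sigma,U)\leq\log|\cL(\sigma+\ie t)|\leq\ell\,\cM^+(\sigma,U)
\end{equation}
for $1/2\leq\sigma\leq3/4$.
\item Uniformly for $3/4\leq\sigma\leq1$,
\[
\log\cL(\sigma+\ie t)\ll_\cL\frac{(\ell^2/\log\ell)^{1-\sigma}}{\sqrt{1+(1-\sigma)\log\ell}}+\log\log\ell.
\]
\item Fix $\sigma\in(1/2,1)$. Let $W_k$ be the supremum of $|\log\cL(\sigma+\ie t)|\,\ell^{2\sigma-2}\log\ell$ over all $t$ with $k\leq2\log\ell<k+1$. Then $\sum_{K<k\leq2K}W_k^2\ll_{\cL,\sigma}K$ for large $K$.
\end{enumerate}
\end{theorem}

For fixed $\sigma\in(1/2,1)$, parts (a) and (b) give $\log|\cL(s)|\ll\ell^{2-2\sigma}(\log\ell)^{\sigma-3/2}$. By part (c), Littlewood's order of magnitude holds at most scales of $\log\log\tau$.

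\subsection{Estimates when $a(p)$ is bounded on average}
For $m>0$ consider the condition
\begin{equation}\label{eq:Hm}
\limsup_{x\to\infty}\frac1x\sum_{x<p\leq\lambda x}|a(p)|\log p\leq m(\lambda-1)\qquad\text{for every }\lambda>1.
\end{equation}
It holds if $\cL\in\cSP$ has order $m$. It also holds if $\sum_{p\leq x}|a(p)|^2\sim m^2x/\log x$.

\begin{theorem}\label{thm:Upper}
Let $\cL\in\cS$ satisfy GRH and~\eqref{eq:Hm}.
\begin{enumerate}[(a)]
\item For fixed $\sigma\in(1/2,1)$,
\[
\left|\frac{\cL'}{\cL}(s)\right|\leq(\sC(\sigma)+o(1))\,m^{2\sigma-1}\ell^{2-2\sigma},
\qquad
|\log\cL(s)|\leq(\sC(\sigma)+o(1))\frac{m^{2\sigma-1}\ell^{2-2\sigma}}{2\log\ell}.
\]
\item For every $\varepsilon>0$ there is $\delta>0$ such that~\eqref{eq:TwoSided} holds with
\[
U=2\log(\ell/m)-\sfc-\varepsilon
\]
for $1/2\leq\sigma\leq1/2+\delta$ and all sufficiently large $|t|$.
\end{enumerate}
\end{theorem}

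Since $m^{2\sigma-1}\leq2-2\sigma+(2\sigma-1)m$, Proposition~\ref{prop:Const} shows that part (a) improves~\eqref{eq:PS} for every $\sigma$ and every $m\geq1$.

\subsection{Optimality}
Neither constant in Theorem~\ref{thm:Upper} can be lowered, in the upper bound or in the lower bound.

\begin{theorem}\label{thm:Sharp}
Assume RH, and let $m\in\N$ and $\varepsilon>0$.
\begin{enumerate}[(a)]
\item For every $\sigma\in(1/2,1)$ there is an entire $\cL\in\cSP$ of Euler product order $m$, satisfying GRH, such that for both signs
\[
\limsup_{t\to\infty}\frac{\pm2\log\ell}{m^{2\sigma-1}\ell^{2-2\sigma}}\log|\cL(\sigma+\ie t)|\geq\sC(\sigma)-\varepsilon.
\]
\item There are such a function $\cL$, a number $\delta>0$ and heights $T_j\to\infty$ with the following property. If $\ell$ is taken at $t=T_j$ and $U=2\log(\ell/m)-\sfc+\varepsilon$, then
\[
\max_{T_j/2\leq t\leq2T_j}\log|\cL(\sigma+\ie t)|\geq\ell\,\cM^+(\sigma,U)
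\qquad\text{and}\qquad
\log|\cL(\sigma+\ie T_j)|\leq\ell\,\cM^-(\sigma,U)
\]
for all $1/2\leq\sigma\leq1/2+\delta$.
\end{enumerate}
In both parts $\mathfrak{L}(s)=(q/\pi^d)^{s/2}\Gamma(s/2)^d\cL(s)$, where $d$ is any sufficiently large integer and $q$ is any integer that is sufficiently large in terms of $d$.
\end{theorem}

\begin{remark}
The degree in Theorem~\ref{thm:Sharp} depends on $\varepsilon$ and is large compared with $m$. The examples have $\sum_p|a(p)|^2/p<\infty$, so they do not obey Selberg's orthonormality conjecture. The theorem therefore does not say that Corollary~\ref{cor:Zeta} is sharp for $\zeta(s)$. It says that better constants cannot hold throughout $\cSP$ under GRH. A proof of RH has been announced, see~\cite{RH26}. We have not examined it, and we keep RH as a hypothesis.
\end{remark}

\begin{remark}
We have no closed formula for $\sC(\sigma)$ or $\sfc$. For the full class $\cS$, we could not decide whether the factor $(\log\ell)^{\sigma-1/2}$ in Theorem~\ref{thm:Full} can be removed at every scale. Unlike~\cite{PS2}, we do not track how the error terms depend on $\cL$.
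\end{remark}

\section{Connection between $\log|\cL(\sigma+\ie t)|$ and $\cL'/\cL$ on one line}\label{sec:Conn}

In this section and in Section~\ref{subsec:Coeff}, $\cL\in\cS$ satisfies GRH, $|t|$ is large, and implied constants may depend on $\cL$. Let $\xi(s)=(s(s-1))^{m_\cL}\mathfrak{L}(s)$, and denote its zeros by $1/2+\ie\gamma$. Hadamard's factorization~\cite[Lemma~3.2]{PS2} and Stirling's formula give
\begin{equation}\label{eq:Had}
\Re\frac{\xi'}{\xi}(s)=\sum_\gamma\frac{\beta}{\beta^2+(t-\gamma)^2},
\qquad
\frac{\xi'}{\xi}(s)=\frac{\cL'}{\cL}(s)+\frac\ell2+O(1)
\end{equation}
for $1/2<\sigma\leq3$. Taking $\sigma=2$, we get
\begin{equation}\label{eq:Count}
\sum_\gamma\br{t-\gamma}^{-2}\ll\ell.
\end{equation}
Let $f$ be continuous and compactly supported, with $\widetilde f(z)\ll|z|^{-2}$ in vertical strips. After Stirling's formula, the Guinand--Weil formula~\cite[Lemma~4.1]{PS2} reads
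\begin{multline}\label{eq:GW}
\sum_\gamma\widetilde f(\ie(t-\gamma))=\ell f(0)-\sum_n\frac{\Lambda_\cL(n)}{n^{1/2+\ie t}}f(\log n)-\sum_n\frac{\overline{\Lambda_\cL(n)}}{n^{1/2-\ie t}}f(-\log n)\\
+m_\cL\sum_\pm\widetilde f\left(\ie t\pm\tfrac12\right)+O\left(\int_\R|\widetilde f(\ie y)|\log\br y\dif y\right).
\end{multline}

\begin{lemma}\label{lem:Approx}
Fix $\delta>0$. For $1/2+\delta\leq\sigma\leq3$ and $1\leq V\leq\log|t|$,
\begin{align*}
-\frac{\cL'}{\cL}(s)&=\sum_n\frac{\Lambda_\cL(n)}{n^s}\Psi(\log n-V)+O_\delta\left(\ell e^{-\beta V}\right),\\
\log\cL(s)&=\sum_n\frac{\Lambda_\cL(n)}{n^s\log n}\Psi(\log n-V)+O_\delta\left(\frac{\ell e^{-\beta V}}{V}+1\right).
\end{align*}
\end{lemma}

\begin{proof}
Put $F(w)=-w^{-1}\int\Psi'(v)e^{wv}\dif v$. This function has residue $1$ at $w=0$ and decays rapidly in vertical strips. The first sum equals $-\frac1{2\pi\ie}\int_{(2)}(\cL'/\cL)(s+w)e^{Vw}F(w)\dif w$. Move the contour to $\Re(s+w)=1/4$, where $(\cL'/\cL)(s+w)\ll\ell+\log\br{\Im w}$. The residue at $w=0$ is $-(\cL'/\cL)(s)$. By~\eqref{eq:Count}, the zeros contribute $O_\delta(\ell e^{-\beta V})$. The same bound holds for the pole of $\cL$ and for the new integral. The second formula follows by integrating over $[\sigma,3]$.
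\end{proof}

\begin{proposition}\label{prop:Transfer}
Fix $0<\beta_1<\beta_0<1/2$ and $\varepsilon>0$, and let $U\sim2\log\ell$. Suppose that
\[
\left|\frac{\cL'}{\cL}\left(\tfrac12+\beta_0+\ie t'\right)\right|\leq\ell e^{-\beta_0U}\quad\text{for }|t'-t|\leq\frac{|t|}2,
\qquad
\log\cL\left(\tfrac12+\beta_0+\ie t\right)\ll\ell e^{-\beta_0U}.
\]
Then~\eqref{eq:TwoSided} holds with $U-\varepsilon$ in place of $U$, for $0\leq\beta\leq\beta_1$ and large $|t|$.
\end{proposition}

\begin{proof}
By~\eqref{eq:Had}, the function
\[
\Theta(z)=\frac{\ell-2(\xi'/\xi)(\frac12+\ie t+z)}{\ell+2(\xi'/\xi)(\frac12+\ie t+z)}
\]
is holomorphic with $|\Theta|<1$ for $0<\Re z\leq\beta_0$. On the segment $\Re z=\beta_0$, $|\Im z|\leq|t|/2$, we have $|\Theta(z)|\leq(1+o(1))e^{-\beta_0U}$, since $\ell e^{-\beta_0U}\to\infty$. Seen from $x\in(0,\beta_0)$, this segment has harmonic measure $(x/\beta_0)(1+O(e^{-|t|}))$ in the strip. The two-constants theorem therefore gives $|\Theta(x)|\leq e^{-xV}$, where $V=U-\varepsilon/2$. As $\ell/2-\xi'/\xi=\ell\Theta/(1+\Theta)$, it follows that
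\[
-\frac{\ell}{e^{xV}-1}-O(1)\leq-\Re\frac{\cL'}{\cL}\left(\tfrac12+x+\ie t\right)\leq\frac{\ell}{e^{xV}+1}+O(1).
\]
Integrating over $\beta\leq x\leq\beta_0$ and using~\eqref{eq:M}, we obtain~\eqref{eq:TwoSided} for $V$, up to an error $O(\ell e^{-\beta_0U})$. By~\eqref{eq:Mgain}, replacing $V$ by $U-\varepsilon$ widens each bound by $\gg_\varepsilon\ell e^{-\beta_1U}/U^2$. This absorbs the error.
\end{proof}

\section{Estimates for $\sC(\sigma)$ and $\sfc$}\label{sec:Extr}

For $f\in C_c^\infty(\R)$ put $\|f\|=\frac1{2\pi}\int|\widetilde f(\ie y)|\dif y$. Let $\cK^*$ be the set of measurable $\kappa$ with $|\kappa(v)|\leq e^{v/2}$ and $|\int\kappa f|\leq\|f\|$ for all $f\in C_c^\infty(\R)$. By Parseval's formula, $\cK=\cK^*\cap C_c^\infty(\R)$.

\begin{lemma}\label{lem:J}
Let $\kappa\in\cK^*$ and $1/2<\sigma<1$. The numbers $J_N(\kappa)=\int\kappa(v)e^{-\beta v}\Psi(v-N)\dif v$, $N\in\N$, converge to a limit $J(\kappa)$, and $|J(\kappa)|\leq\sC(\sigma)$.
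\end{lemma}

\begin{proof}
The function $e^{-\beta v}(\Psi(v-N-1)-\Psi(v-N))$ has norm $O(e^{-\beta N})$. Hence $J_N\to J$ uniformly on $\cK^*$.

Let $\rho_\varepsilon$ be a smooth probability density supported in $[0,\varepsilon]$, and let $w\in C_c^\infty(\R)$ be positive definite with $w(0)=1$. Multiplication by $w(\varepsilon v)$ and convolution with a probability density do not increase $\|\cdot\|$. Also $|w|\leq1$ and $|(\kappa*\rho_\varepsilon)(v)|\leq e^{v/2}$. Thus $\kappa_\varepsilon(v)=w(\varepsilon v)(\kappa*\rho_\varepsilon)(v)$ belongs to $\cK$. For every $N$ we have $J_N(\kappa_\varepsilon)\to J_N(\kappa)$ as $\varepsilon\to0$. Consequently $\tk_\varepsilon(\beta)=J(\kappa_\varepsilon)\to J(\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Const}]
\emph{The lower bound.} Take $\kappa(v)=e^{v/2}\cos(\pi e^v/2)$. For $0<\Re w<1$, the integrals $\int_0^Y\cos(\pi u/2)u^{-w}\dif u$ converge to
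\[
\Gamma(1-w)\sin(\pi w/2)(2/\pi)^{1-w}
\]
as $Y\to\infty$. On $\Re w=1/2$ they are $O(|w|)$, and the limit has modulus $1$. Parseval's formula and dominated convergence show that $\kappa\in\cK^*$. Now apply Lemma~\ref{lem:J}.

\emph{The upper bound.} Let $\kappa\in\cK$, $k(u)=u^{-1/2}\kappa(\log u)$ and $K(w)=\tk(w-\frac12)=\int_0^\infty k(u)u^{-w}\dif u$. Then $|k|\leq1$. With $w=\frac12+\ie y$ and $A=\sigma(2\sigma-1)/(1-\sigma)$, put
\[
r(y)=\frac{A}{\beta^2+y^2}-\frac{A}{\frac14+y^2}\geq\frac{\beta}{2(1+y^2)^2},
\qquad
\Delta(u)=u^{-\sigma}-\frac1{2\pi}\int_\R\frac{1-w}{w}r(y)u^{-w}\dif y.
\]
Note that $\beta^2+y^2=(\sigma-w)(w-1+\sigma)$ and $\frac14+y^2=w(1-w)$. Moving the contour to the right gives $\Delta(u)=0$ for $u\geq1$. Moving it to the left gives, for $v\geq0$,
\[
\Delta(e^{-v})=e^{\sigma v}-\frac{\sigma^2}{(1-\sigma)^2}e^{(1-\sigma)v}+\frac{2\sigma-1}{(1-\sigma)^2}+Av.
\]
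The right-hand side and its derivative vanish at $v=0$, and its second derivative is $\sigma^2(e^{\sigma v}-e^{(1-\sigma)v})\geq0$. So $\Delta\geq0$. Direct integration gives $\int_0^1\Delta(u)\dif u=A$ and $\frac1{2\pi}\int r(y)\dif y=\frac{\sigma}{1-\sigma}-A$. We have
\[
K(\sigma)=\int_0^1k(u)\Delta(u)\dif u+\frac1{2\pi}\int_\R K(w)\frac{1-w}{w}r(y)\dif y.
\]
Since $\Re z\leq1-\frac12|1-z|^2$ for $|z|\leq1$, this implies
\[
\Re K(\sigma)\leq\frac{\sigma}{1-\sigma}-\frac{\beta}{8\pi}\int_\R\left|K(w)-\frac{w}{1-w}\right|^2\frac{\mathrm{d}y}{(1+y^2)^2}.
\]
The function $w/(1-w)$ is the transform, at $\ie y$, of the measure $\nu=e^{v/2}\mathbf 1_{v<0}\dif v-\delta_0$. Fix a smooth $f$ with $0\leq f\leq f(0)=1$, supported in $[-\frac1{10},\frac1{10}]$. Then $|\int f\kappa-\int f\dif\nu|\geq1/2$. By Parseval's formula and the Cauchy--Schwarz inequality, the last displayed integral is at least a positive absolute constant. We may multiply $\kappa$ by any number of modulus $1$. Hence
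\begin{equation}\label{eq:Strict}
\sC(\sigma)\leq\frac{\sigma}{1-\sigma}-c_0\beta
\end{equation}
with an absolute $c_0>0$.

\emph{The constant $\sfc$.} Clearly $\sfc\leq\liminf_{\beta\downarrow0}\beta^{-1}\log\sC(\sigma)$. Conversely, let $\beta$ be small, so that $\sC(\sigma)>1$ by the lower bound. Take $\kappa\in\cK$ with $M=\max_y|\tk(\beta+\ie y)|\geq1$. Multiplying $\kappa$ by a suitable $e^{\ie(y_1+y_2v)}$, we may assume that $\tk(\beta)=M$. The three-lines theorem gives $|\tk(x)|\leq M^{x/\beta}$ on $[0,\beta]$, with equality at $\beta$. Therefore $\Re\tk'(\beta)/M\geq\beta^{-1}\log M$. Put $\lambda=1-2\beta$ and
\[
\kappa_1(v)=\frac{\kappa(v')e^{-\beta v'}}{M\lambda},\quad v'=\frac{v+2\log\lambda}{\lambda},
\qquad\text{so that}\qquad
\tk_1(z)=\frac{\lambda^{2z}}{M}\,\tk(\beta+\lambda z).
\]
Then $|\kappa_1(v)|\leq e^{v/2}/M$, $|\tk_1(\ie y)|\leq1$ and $\tk_1(0)=1$. Thus $\sfc\geq\tk_1'(0)\geq2\log\lambda+\lambda\beta^{-1}\log M$. Take the supremum over $\kappa$ and let $\beta\to0$. This proves the limit formula. The bounds for $\sfc$ now follow from the lower bound and~\eqref{eq:Strict}, by taking logarithmic derivatives at $\sigma=1/2$.
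\end{proof}

\section{Sums over prime numbers}\label{sec:Primes}

\subsection{Sums with the coefficients of $\cL$}\label{subsec:Coeff}
We first show that GRH by itself bounds the coefficients in mean square.

\begin{lemma}\label{lem:MeanSq}
For $x\geq2$ we have $\sum_{n\leq x}|\Lambda_\cL(n)|^2/n\ll\log^2x$ and $\sum_{n\leq x}|\Lambda_\cL(n)|\ll x\sqrt{\log x}$.
\end{lemma}

\begin{proof}
Let $x$ be large, $f(u)=\max\{0,1-|u|/\log x\}$ and $c_n=\Lambda_\cL(n)n^{-1/2}f(\log n)\ll1$. Since $\widetilde f(\ie y)\geq0$, formula~\eqref{eq:GW} gives
\[
F(t):=2\Re\sum_{n\leq x}c_nn^{-\ie t}\leq\ell+O(1)\leq Z:=11d\log x\qquad(x^{10}\leq t\leq2x^{10}).
\]
Fix $k\geq1$, and put $P(t)=\sum_pc_{p^k}p^{-\ie kt}$ and $S=\sum_p|c_{p^k}|^2$. We average the non-negative function $(Z-F(t))|Z+P(t)|^2$ over $[x^{10},2x^{10}]$. Its non-zero frequencies are $\gg x^{-2}$ in modulus, and the moduli of its coefficients add up to $O(x^3)$. The product $F|P|^2$ has no constant term, because $(p/p')^k$ is never an integer greater than $1$. Hence
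\[
0\leq Z(Z^2+S)-2ZS+O(x^{-5}),
\]
and $S\leq Z^2+1$. As $f(\log n)\geq1/2$ for $n\leq\sqrt x$, this proves the first bound for the $k$th powers of primes. The powers with $k(1-2\theta)>2$ contribute $O(1)$ in total. The second bound follows from the first by the Cauchy--Schwarz inequality, since $\sum_{p^k\leq x}p^k\ll x^2/\log x$.
\end{proof}

\begin{lemma}\label{lem:Limit}
Assume~\eqref{eq:Hm}. Put $U=2\log(\ell/m)$ and
\[
\mu_t=\frac1\ell\sum_n\frac{\Lambda_\cL(n)}{n^{1/2+\ie t}}\,\delta_{\log n-U}.
\]
Every sequence with $|t|\to\infty$ has a subsequence along which $\mu_t$ converges vaguely to $\kappa(v)\dif v$ for some $\kappa\in\cK^*$.
\end{lemma}

\begin{proof}
The higher prime powers contribute $o(x)$ to $\sum_{n\leq x}|\Lambda_\cL(n)|$. So~\eqref{eq:Hm} gives $\limsup\int f\dif{|\mu_t|}\leq\int f(v)e^{v/2}\dif v$ for continuous $f\geq0$ of compact support. Hence there is a subsequential limit $\kappa(v)\dif v$, and $|\kappa(v)|\leq e^{v/2}$.

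Next, let $F$ be continuous with $F(y)=o(y^{-2})$ at infinity. Then
\begin{equation}\label{eq:Equi}
\frac1\ell\sum_\gamma F(t-\gamma)\longrightarrow\frac1{2\pi}\int_\R F(y)\dif y.
\end{equation}
Indeed, \eqref{eq:GW} gives this when $F(y)=\widetilde f(\ie y)$ with $f\in C_c^\infty(\R)$. Such functions are dense for the norm $\sup\br y^2|F(y)|$, and~\eqref{eq:Count} gives the general case.

Finally, for $f\in C_c^\infty(\R)$ apply~\eqref{eq:GW} to $f(u-U)$. We find that
\[
\ell\int f\dif{\mu_t}=-\sum_\gamma e^{\ie U(\gamma-t)}\widetilde f(\ie(t-\gamma))+O_f(1).
\]
By~\eqref{eq:Equi} with $F(y)=|\widetilde f(\ie y)|$, it follows that $|\int\kappa f|\leq\|f\|$.
\end{proof}

\subsection{Sums with a prescribed profile}\label{subsec:Block}
From here to the end of Section~\ref{sec:Constr} we assume RH. We fix $m\in\N$, $\eta\in(0,1/2)$ and $\kappa\in\cK$, supported in $[-v_0,v_0]$, such that
\begin{equation}\label{eq:Slack}
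|\kappa(v)|\leq(1-\eta)e^{v/2}.
\end{equation}
Unless indicated otherwise, implied constants depend only on $m$, $\eta$ and $\kappa$, and in particular not on $d$. For large $U$ put
\[
L=me^{U/2},\quad N=\lceil U^6\rceil,\quad c_n=\left(1-U^{-2}\right)\left(1-\frac nN\right),\quad
B(z)=e^{-Uz}\tk(z),\quad G(z)=L\sum_{n=1}^Nc_nB(z)^n.
\]
For $z=x+\ie y$ with $x\geq0$, the Phragm\'en--Lindel\"of principle and integration by parts give
\begin{equation}\label{eq:B}
|B(z)|\leq e^{-(U-v_0)x},\qquad B(z)\ll e^{-(U-v_0)x}(1+|z|)^{-2}.
\end{equation}

\begin{lemma}\label{lem:Block}
Let $d\geq1$, and let $U$ be sufficiently large in terms of $d$. There are $T\in[e^{L/d},2e^{L/d}]$ and a finite sum $D(s)=m\sum_{p\geq e^{U-v_0}}\alpha(p)p^{-s}$ such that:
\begin{enumerate}[(i)]
\item $|\alpha(p)|\leq1-\eta$ and $\sum_p|\alpha(p)|^2/p\ll1/U$;
\item $D'(\frac12+\ie T+z)=G(z)+O(e^{-xU/2}\log\br y)$ for $x\geq0$;
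\item $D'(s)\ll e^{-\beta U/2}\bigl(\sqrt{U\log\br t}+\log\br t\bigr)$ for $\sigma\geq1/2$ and $|t-T|\geq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=e^{L/d}$. With $T\in[Y,2Y]$ to be chosen, put
\[
\alpha(p)=-\frac Lm\,p^{-1/2+\ie T}\sum_{n=1}^Nc_n\kappa^{*n}(\log p-nU).
\]
The convolution power $\kappa^{*n}$ is supported in $[-nv_0,nv_0]$, and it is bounded by $\frac1{2\pi}\int|\tk(\ie y)|\dif y\ll1$. The term $n=1$ is supported on $|\log p-U|\leq v_0$, where~\eqref{eq:Slack} gives $|\alpha(p)|\leq1-\eta$. The other terms are supported on $p\gg L^4$, where $\alpha(p)\ll Lp^{-1/2}\log p$. This proves (i).

We have $D'(\frac12+\ie T+z)=L\sum_nc_nS_n(z)$, where
\[
S_n(z)=\sum_p\frac{\log p}{p^{1+z}}\kappa^{*n}(\log p-nU).
\]
By Mellin inversion, the corresponding sum with the von Mangoldt function equals $B(z)^n-\sum_\rho B(z+1-\rho)^n$, where $\rho$ runs over all zeros of $\zeta(s)$. We bound the sum over $\rho$ by RH and~\eqref{eq:B}, and the higher prime powers trivially. Uniformly in $n$ and $x\geq0$, we get
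\begin{equation}\label{eq:Sn}
S_n(z)=B(z)^n+O\left(e^{-n(U-v_0)(x+1/2)}\log\br y\right).
\end{equation}
This proves (ii).

Now let $|t-T|\geq L$ and $z=s-\frac12-\ie T$. By~\eqref{eq:B}, $L\sum_{n\leq N}|B(z)|^n\ll e^{-\beta U/2}$. So (iii) follows from (ii) when $|t|\geq Y^{1/5}$. When $|t|\leq Y^{1/5}$, the terms $n\geq2$ contribute $O(e^{-\beta U/2})$ by~\eqref{eq:Sn}, since $\log\br{t-T}\ll L$. To treat $n=1$, put
\[
P(y)=\sum_{|\log p-U|\leq v_0}p^{-1/2+\ie y},\qquad P^*(y)=\int_\R\frac{|P(y+u)|}{\br u^2}\dif u.
\]
Then $LS_1(z)=m\sum_pp^{-1/2+\ie(T-t)}f(\log p-U)$ with $f(v)=(U+v)e^{-v/2-\beta(U+v)}\kappa(v)$. This $f$ and its first two derivatives are $O(Ue^{-\beta U/2})$. Fourier inversion gives $LS_1(z)\ll Ue^{-\beta U/2}P^*(T-t)$. Moreover $P^*(y+h)\leq3P^*(y)$ for $|h|\leq1$. It therefore suffices to find $T$ such that
\begin{equation}\label{eq:GoodT}
P^*(T-n)\leq C\left(\sqrt{l/U}+l/U\right),\qquad l=\log\br n,
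\end{equation}
for all integers $|n|\leq Y^{1/5}$, with a constant $C$.

Choose $T$ uniformly at random in $[Y,2Y]$, and let $k_0=\lfloor\log Y/(2U)\rfloor$. For $1\leq k\leq k_0$ the Dirichlet polynomial $P^k$ has length at most $Y$. The mean value theorem for Dirichlet polynomials gives $\mathbb{E}|P(T+y)|^{2k}\ll k!\,(\sum_{|\log p-U|\leq v_0}1/p)^k$ for every $y$. By Minkowski's inequality,
\[
\mathbb{E}\,P^*(T-n)^{2k}\leq(C_1k/U)^k
\]
with a constant $C_1$. Take $C^2=3e^4C_1$ and use Markov's inequality. If $l\leq k_0$, the choice $k=\lceil l\rceil\leq3l$ shows that~\eqref{eq:GoodT} fails with probability at most $\br n^{-4}$. If $l>k_0$, the choice $k=k_0$ bounds this probability by $(U/k_0)^{k_0}$. The latter is $Y^{-1/4+o(1)}$, because $\log k_0\sim U/2$. The sum of all these probabilities is less than $1$, so a suitable $T$ exists.
\end{proof}

\subsection{Sums with prescribed boundary values}
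The next lemma reproduces a rough function $R$, up to a smooth error, by a sum over primes with very small coefficients. At height $y$ it uses only primes $p>e^{\Omega(y)}$. Let $\chi(u)=\min\{1,\max\{0,u-1\}\}$.

\begin{lemma}\label{lem:Corr}
Let $\Omega\colon\R\to[1,\infty)$ be continuous. Let $R$ be real and measurable, with $R(y)/\log\br y$ bounded and $\|R\|_\Omega:=\int|R(y)|e^{-\Omega(y)/8}\log\br y\dif y<\infty$. Put
\[
\epsilon_R(p)=\frac{\ie\log p}{\pi\sqrt p}\int_\R R(y)\chi\left(\frac{\log p}{\Omega(y)}\right)p^{\ie y}\dif y,
\qquad
\Phi_R(s)=\sum_p\frac{\epsilon_R(p)}{p^s}.
\]
The following hold with absolute implied constants.
\begin{enumerate}[(i)]
\item $\epsilon_R(p)\ll\|R\|_\Omega\,p^{-1/4}$.
\item $\Phi_R$ continues holomorphically to $\sigma>1/2$, and with $z=s-1/2$,
\[
\Phi_R(s)\ll\int_\R|R(y)|\min\left\{\frac{e^{-\beta\Omega(y)}}{|z-\ie y|},\frac1{|z-\ie y|^2}\right\}\dif y+\|R\|_\Omega\log^{1/4}\br t.
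\]
\item $\Im\Phi_R$ is bounded on bounded subsets of $\sigma>1/2$. As $\sigma\downarrow1/2$ it tends to $R(t)+\psi_R(t)$ for almost all $t$. Here $\psi_R(t)=\int R(y)k(t,y)\dif y$ converges absolutely, the kernel $k$ depends only on $\Omega$, $\psi_R\in C^1(\R)$, and
\[
\psi_R'(t)\ll\int_\R|R(y)|\min\left\{\Omega(y)^2,(t-y)^{-2}\right\}\dif y+\|R\|_\Omega\log^{1/4}\br t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\chi(\log p/\Omega)\leq p^{1/8}e^{-\Omega/8}$. For a number $\Omega\geq1$ and $\Re z>0$, let
\[
W_\Omega(z)=\int_0^\infty\chi(u/\Omega)e^{-zu}\dif u=\frac{e^{-\Omega z}-e^{-2\Omega z}}{\Omega z^2}
\ll\min\left\{\frac{e^{-\Omega\Re z}}{|z|},\frac1{|z|^2}\right\}.
\]
In $\Re w\geq7/8$, the function $Z(w)=\sum_pp^{-w}\log p$ differs from $-(\zeta'/\zeta)(w)$ by a bounded holomorphic function. Under RH, $(\zeta'/\zeta)(\frac78+\ie v)\ll\log^{1/4}\br v$; see~\cite[Section~14.5]{Tit}. Mellin inversion and a shift of the contour past $w=1$ give
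\[
\sum_p\frac{\log p}{p^{1+z}}\chi\left(\frac{\log p}{\Omega}\right)=W_\Omega(z)+E_\Omega(z),
\qquad
E_\Omega(z)=\frac1{2\pi\ie}\int_{(7/8)}W_\Omega(1+z-w)Z(w)\dif w.
\]
We have $|W_\Omega(w)|+|W_\Omega'(w)|\ll e^{-\Omega/8}|w|^{-2}$ for $\Re w\geq1/8$. So $E_\Omega$ is holomorphic in $\Re z>-1/8$, and
\[
|E_\Omega(z)|+|E_\Omega'(z)|\ll e^{-\Omega/8}\log^{1/4}\br{\Im z}\qquad(\Re z\geq0).
\]
For $\sigma>1$, Fubini's theorem gives
\[
\Phi_R(s)=\frac\ie\pi\int_\R R(y)\bigl(W_{\Omega(y)}+E_{\Omega(y)}\bigr)(z-\ie y)\dif y.
\]
This formula proves (ii).

The function $V_\Omega(z)=1/z-W_\Omega(z)=\int_0^{2\Omega}(1-\chi(u/\Omega))e^{-zu}\dif u$ is entire, and $\Re V_\Omega(z)\ll\min\{\Omega,|z|^{-2}\}$ for $0\leq\Re z\leq1$. Hence $\Im\Phi_R$ is the Poisson integral of $R$ plus a function that is continuous on $\sigma\geq1/2$. On the critical line the latter function is $\psi_R$, with
\[
k(t,y)=\frac1\pi\Re\bigl(E_{\Omega(y)}-V_{\Omega(y)}\bigr)(\ie(t-y)).
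\]
Finally, $\Re V_\Omega(\ie v)=(\cos\Omega v-\cos2\Omega v)/(\Omega v^2)$ has derivative $O(\min\{\Omega^2,v^{-2}\})$. This proves (iii).
\end{proof}

\section{Construction of nearly extremal $\cL\in\cSP$}\label{sec:Constr}

An Euler product satisfies the functional equation and GRH if the argument of its completion on the critical line is a non-decreasing step function with values in $\pi\mathbb{Z}$. We add up sums from Lemma~\ref{lem:Block} at very sparse heights, and then use Lemma~\ref{lem:Corr} to round the argument. The notation is that of Section~\ref{subsec:Block}, and an index $j$ means that $U=U_j$.

\begin{proposition}\label{prop:Constr}
Let $d\geq d_0(m,\eta,\kappa)$ and $q\geq q_0(d)$ be integers. There is an entire function $\cL(s)=\prod_p(1-\alpha(p)p^{-s})^{-m}$ in $\cSP$, with $\mathfrak{L}(s)=(q/\pi^d)^{s/2}\Gamma(s/2)^d\cL(s)$, that satisfies GRH. Moreover, there are $U_j,T_j\to\infty$ such that $\ell=L_j+O_{d,q}(1)$ on $[T_j/2,2T_j]$ and, for fixed $\delta>0$,
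\begin{equation}\label{eq:Local}
\log\cL\left(\tfrac12+\ie T_j+z\right)=-\int_0^\infty G_j(z+u)\dif u+O_\delta\left(\frac{L_j}{U_j^3}e^{-xU_j}\right)
\qquad\left(U_j^{-3}\leq x\leq\tfrac12-\delta,\ |y|\leq1\right).
\end{equation}
If $\tk(0)=1$, then $\frac12+\ie T_j$ is a zero of $\cL$ of multiplicity $(1+O(U_j^{-2}))L_j/(U_j-\tk'(0))$.
\end{proposition}

\begin{proof}
\emph{Step 1: the main sum.} Take $U_1$ large in terms of $d$. Given $U_j$, let $T_j$ and $D_j$ be as in Lemma~\ref{lem:Block}, and put $X_j=e^{U_j}$. Choose $U_{j+1}\geq4U_j$ so large that $X_{j+1}\geq2T_j$, all primes in $D_j$ are below $e^{U_{j+1}-v_0}$, and
\begin{equation}\label{eq:Sparse}
\sum_{i\leq j}\sup_{\sigma\geq1/2}\bigl(|D_i(s)|+|D_i'(s)|\bigr)\leq\log U_{j+1}.
\end{equation}
We call $|t-T_j|\leq L_j$ the $j$th window. It lies inside $(2X_j,X_{j+1})$. Integrating Lemma~\ref{lem:Block}(iii) in $\sigma$, we see that outside this window
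\begin{equation}\label{eq:Dj}
D_j(s)\ll\sqrt{\log\br t/U_j}+\log\br t/U_j\qquad(\sigma\geq1/2).
\end{equation}
Inside it, Lemma~\ref{lem:Block}(ii) gives $D_j(s)\ll L_jN_j\ll t$. Hence $D=\sum_jD_j$ converges locally uniformly on $\sigma\geq1/2$, and $D(s)\ll\br t$. For $\sigma>1$ we have $D(s)=m\sum_p\alpha_0(p)p^{-s}$ with $|\alpha_0(p)|\leq1-\eta$ and $\sum_p|\alpha_0(p)|^2/p\ll1$.

Write $\Im D(\frac12+\ie t)=r(t)+w(t)$, where
\[
r(t)=\sum_j\Psi\left(|t|/X_j-1\right)\Im D_j\left(\tfrac12+\ie t\right).
\]
By~\eqref{eq:Dj} and $U_{j+1}\geq4U_j$ we have $r(t)\ll1$. The function $w$ is smooth and vanishes for $|t|\leq X_1$. For $X_j\leq|t|<X_{j+1}$ it involves only $D_1,\dots,D_j$. So~\eqref{eq:Sparse} and Lemma~\ref{lem:Block} give
\begin{equation}\label{eq:w}
w'(t)=\begin{cases}\Re G_j(\ie(t-T_j))+O(U_j)&\text{in the $j$th window},\\ O(\log\br t)&\text{outside all windows}.\end{cases}
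\end{equation}

\emph{Step 2: the multiple zeros.} The harmonic function $F_N(u)=1+2\Re\sum_{n=1}^N(1-n/N)u^n$ is Fej\'er's kernel on $|u|=1$. It is therefore non-negative for $|u|\leq1$, and
\begin{equation}\label{eq:Fejer}
\frac L2+\Re G(\ie y)=\frac{L}{2U^2}+\frac L2\left(1-U^{-2}\right)F_N(B(\ie y)).
\end{equation}
Let $I_j=\{t:|t-T_j|\leq U_j^{-5}\}$. If $\tk(0)=1$ and $t\in I_j$, let $e_j(t)$ be the last term in~\eqref{eq:Fejer} for $U=U_j$ and $y=t-T_j$. In all other cases let $e_j(t)=0$. Put $h_j=\int e_j$.

Suppose that $\tk(0)=1$, and write $c=\tk'(0)$. Then $B(\ie y)^n=e^{-\ie n(U-c)y}+O(ny^2)$, so
\[
\int_{|y|\leq U^{-5}}F_N(B(\ie y))\dif y=\frac{2\pi+O(U^4/N)}{U-c}+O\left(N^2U^{-15}\right).
\]
Thus in this case
\begin{equation}\label{eq:h}
h_j=\left(1+O\left(U_j^{-2}\right)\right)\frac{\pi L_j}{U_j-c}.
\end{equation}
In either case, the function $r_j(t)=\int_{-\infty}^te_j-h_j\mathbf 1_{t\geq T_j}$ satisfies $|r_j|\leq h_j\mathbf 1_{I_j}$, and $h_j|I_j|\ll L_jU_j^{-6}$.

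\emph{Step 3: the corrections.} Put $T_0=0$, $L_0=2$ and
\[
\Omega(y)=\Omega_0+24\min_{j\geq0}\log(L_j+|y-T_j|),
\qquad
\varrho=A+\sum_{j\geq1}h_j\mathbf 1_{I_j},
\]
where $A,\Omega_0\geq1$ are constants. The function $\Omega$ is $12$-Lipschitz, and on $I_j$ it is at least $\Omega_0+24\log L_j\geq U_j$. Since $\log\br{T_j}\ll L_j$, we have
\[
\|\varrho\|_\Omega\ll Ae^{-\Omega_0/8}\sum_{j\geq0}L_j^{-1}\ll Ae^{-\Omega_0/8}.
\]
Let $\mathcal B$ be the set of real measurable $R$ with $|R|\leq\varrho$. For $R\in\mathcal B$ put
\[
\alpha_R(p)=\alpha_0(p)+\frac{\epsilon_R(p)}m,
\qquad
H_R(s)=m\sum_p\sum_{k\geq2}\frac{\alpha_R(p)^k}{kp^{ks}}.
\]
If $|\epsilon_R(p)|\leq\eta p^{-1/4}$ for all $p$, then $|\alpha_R(p)|\leq1$, and for $\sigma\geq1/2$ the series $H_R$ is dominated by
\[
H^*=2m\sum_p\frac{(|\alpha_0(p)|+p^{-1/4})^2}{p}\ll1.
\]
We first fix $A\geq\pi+\sup|r|+H^*$. We then fix $\Omega_0$ so large that $\|\varrho\|_\Omega\leq1$ and, by Lemma~\ref{lem:Corr}(i), $|\epsilon_R(p)|\leq\eta p^{-1/4}$ for all $R\in\mathcal B$. Neither constant depends on $d$ or $q$.

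We have $\int\min\{\Omega(y)^2,(t-y)^{-2}\}\dif y\ll\Omega(t)$. Also $\Omega(t)\ll\log\br t$ everywhere, and $\Omega(t)\ll U_j$ in the $j$th window. In Lemma~\ref{lem:Corr}(iii), the term $h_j\mathbf 1_{I_j}$ contributes $O(L_jU_j^{-4})$ in the $j$th window and $O(1/L_j)$ elsewhere. Hence, for $R\in\mathcal B$,
\begin{equation}\label{eq:psi}
\psi_R'(t)\ll\begin{cases}L_jU_j^{-4}&\text{in the $j$th window},\\ \log\br t&\text{outside all windows}.\end{cases}
\end{equation}

Let $\vartheta(t)$ be the continuous argument of $(q/\pi^d)^{s/2}\Gamma(s/2)^d$ at $s=\frac12+\ie t$. Stirling's formula gives $2\vartheta'(t)=\log q+d\log\br t+O(d)$. For $q\geq q_0(d)$ this is at least $d\log\br t+d$, and so at least $L_j$ in the $j$th window. Define
\[
\phi_R=\vartheta+w+\psi_R-\sum_jr_j.
\]
Outside the windows, \eqref{eq:w} and~\eqref{eq:psi} give $\phi_R'\geq(d/2-O(1))\log\br t>0$ for $d\geq d_0$. In the $j$th window, apart from at most three points, \eqref{eq:w}, \eqref{eq:Fejer} and~\eqref{eq:psi} give
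\[
\phi_R'\geq\frac{L_j}{2U_j^2}-O\left(\frac{L_j}{U_j^4}\right)>0.
\]
The only discontinuities of $\phi_R$ are upward jumps of size $h_j$ at $T_j$. Thus $\phi_R$ is strictly increasing for every $R\in\mathcal B$.

\emph{Step 4: a fixed point.} By the choice of $A$, the formula
\[
(\mathcal TR)(t)=\pi\left\lfloor\frac{\phi_R(t)}\pi\right\rfloor-\phi_R(t)-r(t)-\sum_jr_j(t)-\Im H_R\left(\tfrac12+\ie t\right)
\]
maps $\mathcal B$ into itself. Identify $\mathcal B$, through $R\mapsto R/\varrho$, with the unit ball of real $L^\infty(\R)$ in the weak-$*$ topology. It is then convex, compact and metrizable.

Suppose that $R_n\to R$. Then $\psi_{R_n}(t)\to\psi_R(t)$ for each $t$ and $\epsilon_{R_n}(p)\to\epsilon_R(p)$ for each $p$. By dominated convergence $H_{R_n}\to H_R$. Since $\phi_R$ is strictly increasing, $\phi_R(t)\in\pi\mathbb{Z}$ for only countably many $t$. So $\mathcal TR_n\to\mathcal TR$ almost everywhere, and hence in $\mathcal B$. By the Schauder--Tychonoff theorem, $\mathcal T$ has a fixed point $R$.

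\emph{Step 5: the axioms.} Let $\cL(s)=\prod_p(1-\alpha_R(p)p^{-s})^{-m}$. Axioms (i) and (iv) hold because $|\alpha_R(p)|\leq1$. The identity
\begin{equation}\label{eq:logL}
\log\cL=D+\Phi_R+H_R
\end{equation}
continues $\cL$ to a holomorphic function without zeros in $\sigma>1/2$. There the harmonic function $\Im\log\mathfrak{L}$ is bounded on bounded sets. Since $R=\mathcal TR$, its boundary values are $\pi\lfloor\phi_R(t)/\pi\rfloor$ almost everywhere.

Let $s_0=\frac12+\ie t_0$, and let $n\geq0$ be the jump of $\lfloor\phi_R/\pi\rfloor$ at $t_0$. In a small right half-disc about $s_0$, the function $\Im\log\mathfrak{L}(s)-n\arg(s-s_0)$ is bounded and harmonic, and its boundary values on the diameter are constant almost everywhere. By the reflection principle it extends harmonically across the diameter. So $\mathfrak{L}$ extends holomorphically across the critical line, is real on it, and vanishes to order $n$ at $s_0$. Reflection now makes $\mathfrak{L}$ entire, with $\mathfrak{L}(s)=\overline{\mathfrak{L}(1-\bar s)}$.

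We have $\varrho(y)\ll_d\log\br y$. By~\eqref{eq:logL} and Lemma~\ref{lem:Corr}(ii), it follows that
\[
\log|\mathfrak{L}(s)|\leq O_{d,q}\bigl((1+|s|)^2\log(2+1/|\beta|)\bigr)\qquad(\beta\neq0).
\]
Averaging this subharmonic function over unit discs shows that $\mathfrak{L}$ has finite order. As $1/\Gamma$ is entire of finite order, so is $\cL$. Thus $\cL\in\cSP$, and $\cL$ satisfies GRH. The multiplicity at $\frac12+\ie T_j$ is $h_j/\pi+O(1)$, which~\eqref{eq:h} evaluates.

\emph{Step 6: the values near $T_j$.} Let $s=\frac12+\ie T_j+z$ with $z$ as in~\eqref{eq:Local}. By Lemma~\ref{lem:Block}(ii), \eqref{eq:Sparse} and~\eqref{eq:Dj},
\[
D(s)+H_R(s)=-\int_0^\infty G_j(z+u)\dif u+O(\log U_j).
\]
For $x\geq3/10$, Lemma~\ref{lem:Corr}(i) gives $\Phi_R(s)\ll1$. For $U_j^{-3}\leq x\leq3/10$, Lemma~\ref{lem:Corr}(ii) gives
\[
\Phi_R(s)\ll\log\frac1x+L_j^{1/4}+h_j|I_j|\frac{e^{-xU_j}}{x}.
\]
Since $L_je^{-xU_j}\geq L_j^{1-2x}$, all these errors are admissible in~\eqref{eq:Local}.
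\end{proof}

\section{Proofs of the results from Section~\ref{sec:Main}}\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Full}]
(a) Let $V=2\log\ell-\log\log\ell$. For $\sigma=5/6$, Lemmas~\ref{lem:Approx} and~\ref{lem:MeanSq} give
\[
\left|\frac{\cL'}{\cL}(s)\right|+|\log\cL(s)|\ll e^{V/6}\sqrt V+\ell e^{-V/3}\ll\ell e^{-V/3}.
\]
Changing $t$ by at most $|t|/2$ changes $\ell$ by $O(1)$. So Proposition~\ref{prop:Transfer} applies with $\beta_0=1/3$, $\beta_1=1/4$ and $U=V-C$, for a sufficiently large constant $C$.

(b) Put $F(x)=e^x/\sqrt{1+x}$. For $W\geq1/2$, the Cauchy--Schwarz inequality, Lemma~\ref{lem:MeanSq} and Chebyshev's bound give
\[
\sum_{W/2<\log n\leq W}\frac{|\Lambda_\cL(n)|}{n^\sigma\log n}
\ll\Biggl(\sum_{W/2<\log p^k\leq W}p^{k(1-2\sigma)}\Biggr)^{1/2}\ll F((1-\sigma)W).
\]
With $V$ as in (a), the sum of these bounds over $W=(V+1)/2^i$ is $O(F((1-\sigma)V)+\log V)$. The error term in Lemma~\ref{lem:Approx} is $O(e^{(1-\sigma)V}/\sqrt V+1)$, which is no larger.

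(c) Put $b_i=e^{-i}\sum_{i-1<\log n\leq i}|\Lambda_\cL(n)|$ for $i\geq1$. Then $b_i^2\ll i^{-1}\sum_{i-1<\log n\leq i}|\Lambda_\cL(n)|^2/n$. Lemma~\ref{lem:MeanSq} and partial summation give $\sum_{i\leq K}b_i^2\ll K$. Use Lemma~\ref{lem:Approx} with $V=k-1$, and note that $k/i\leq1+k-i$ for $1\leq i\leq k$. We obtain
\[
W_k\ll1+\sum_{i\leq k}b_i(1+k-i)e^{-(1-\sigma)(k-i)}.
\]
Young's convolution inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
(a) Let $U$ and $\mu_t$ be as in Lemma~\ref{lem:Limit}. It suffices to prove the bounds along a sequence on which $\mu_t\to\kappa(v)\dif v$ with $\kappa\in\cK^*$. Fix $N\in\N$. Lemma~\ref{lem:Approx} with $V=U+N$ gives
\begin{align*}
-\frac{e^{\beta U}}{\ell}\frac{\cL'}{\cL}(s)&=\int e^{-\beta v}\Psi(v-N)\dif{\mu_t(v)}+O\left(e^{-\beta N}\right),\\
\frac{Ue^{\beta U}}{\ell}\log\cL(s)&=\int\frac{U}{U+v}e^{-\beta v}\Psi(v-N)\dif{\mu_t(v)}+O\left(e^{-\beta N}\right)+o(1).
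\end{align*}
By~\eqref{eq:Hm} we have $\sum_{n\leq x}|\Lambda_\cL(n)|\ll x$. So for $0\leq M\leq U/2$, the range $v\leq-M$ contributes $O(e^{-(1-\sigma)M})$ to each integral. Both integrals therefore tend to $J_N(\kappa)$. Letting $N\to\infty$, we see that both left-hand sides tend to $J(\kappa)$. Now Lemma~\ref{lem:J} applies, and $\ell e^{-\beta U}=m^{2\sigma-1}\ell^{2-2\sigma}$.

(b) By Proposition~\ref{prop:Const} there is $\beta_0\in(0,1/2)$ with $\sC(\frac12+\beta_0)<e^{\beta_0(\sfc+\varepsilon/2)}$. By part (a), the hypotheses of Proposition~\ref{prop:Transfer} hold for $U=2\log(\ell/m)-\sfc-\varepsilon/2$. Apply that proposition with $\varepsilon/2$ in place of $\varepsilon$ and with $\delta=\beta_1=\beta_0/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Zeta}]
Take $m=1$ and $\ell=\log(t/2\pi)$ in Theorem~\ref{thm:Upper}. For the second bound, expand $\ell\log2/(2\log\ell-\sfc-\varepsilon)$ and let $\varepsilon\to0$.
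\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}]
Replacing $\kappa(v)$ by $\kappa(v-h)$ with a small $h>0$ secures~\eqref{eq:Slack} and multiplies $\tk(z)$ by $e^{-hz}$. So in the definitions of $\sC(\sigma)$ and $\sfc$ we may assume~\eqref{eq:Slack} for some $\eta$. In both parts $\cL$ is given by Proposition~\ref{prop:Constr}. We write $U,L,T$ for $U_j,L_j,T_j$, with $j$ large.

(a) Choose $\kappa$ with $|\tk(\beta)|>\sC(\sigma)-\varepsilon$. For $z=\beta+\ie y$ with $|y|\leq\pi/U$, formulas~\eqref{eq:B} and~\eqref{eq:Local} give
\[
\log\cL\left(\tfrac12+\ie T+z\right)=-\frac LUe^{-\beta U}\left(e^{-\ie Uy}\tk(\beta)+o(1)\right).
\]
It remains to choose $y$ so that $e^{-\ie Uy}\tk(\beta)$ is real and has the required sign.

(b) Choose $\kappa$ with $\tk(0)=1$ and $c=\tk'(0)>\sfc-\varepsilon/4$. The set $\cK$ is convex and closed under conjugation, so we may take $\kappa$ real. Choose $\delta\leq1/4$ such that $\tk(x)\geq e^{(c-\varepsilon/4)x}$ on $[0,2\delta]$, and put $V=U-c+\varepsilon/4$. Then $e^{-Vx}\leq B(x)<1$ for $0<x\leq2\delta$. By~\eqref{eq:Mgain}, it suffices to prove that for $0\leq\beta\leq\delta$
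\begin{equation}\label{eq:Goal}
\begin{aligned}
\max_{T/2\leq t\leq2T}\log|\cL(\sigma+\ie t)|&\geq\left(1-O(U^{-2})\right)L\,\cM^+(\sigma,V),\\
\log|\cL(\sigma+\ie T)|&\leq\left(1-O(U^{-2})\right)L\,\cM^-(\sigma,V).
\end{aligned}
\end{equation}

Put $\beta_1=U^{-3}$ and $\sigma_1=\frac12+\beta_1$. For $\Re z\geq\beta_1$ we have $|1-B(z)|\gg U^{-2}$ by~\eqref{eq:B}. Hence
\[
G=L\left(1-U^{-2}\right)\frac{B}{1-B}\left(1-\frac{1-B^N}{N(1-B)}\right)=\left(1+O(U^{-2})\right)\frac{LB}{1-B}.
\]
Let $\beta_1\leq x\leq2\delta$. Since $\tk'/\tk$ is real at $x$, we have $B(x+\ie\pi/U)=-B(x)e^{\ie\varphi}(1+O(U^{-2}))$ with a real $\varphi\ll1/U$. The real part of $ue^{\ie\varphi}/(1+ue^{\ie\varphi})$ is $(1+O(\varphi^2))u/(1+u)$ for $0\leq u\leq1$. Therefore
\[
-\Re G\left(x+\frac{\ie\pi}U\right)\geq\frac{(1-O(U^{-2}))L}{e^{Vx}+1},
\qquad
\Re G(x)\geq\frac{(1-O(U^{-2}))L}{e^{Vx}-1}.
\]
The range $x\geq2\delta$ contributes $O(Le^{-2\delta U})$ to the integral in~\eqref{eq:Local}, and likewise to $L\cM^\pm(\sigma,V)$ in~\eqref{eq:M}. This proves~\eqref{eq:Goal} for $\beta_1\leq\beta\leq\delta$, with $t=T+\pi/U$ in the first line.

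Now let $0\leq\beta<\beta_1$, and put $s_1=\sigma_1+\ie(T+\pi/U)$. Apply the maximum principle to $\cL(w)e^{(w-s_1)^2}$ in the strip $\sigma\leq\Re w\leq2$. As $\cL$ has polynomial growth there, this function is bounded, independently of $j$, on the boundary outside the segment from $\sigma+\ie T/2$ to $\sigma+2\ie T$. So $|\cL|\gg|\cL(s_1)|$ somewhere on that segment. Since $\cM^+(\sigma,V)=(1+O(U^{-2}))\cM^+(\sigma_1,V)$, the first line of~\eqref{eq:Goal} follows.

The zero at $\frac12+\ie T$ has multiplicity at least $L/V$. Thus~\eqref{eq:Had} gives $\Re(\cL'/\cL)(\frac12+x+\ie T)\geq L/(Vx)-O(L)$, and
\[
\log|\cL(\sigma+\ie T)|\leq\log|\cL(\sigma_1+\ie T)|-\frac LV\log\frac{\beta_1}{\beta}+O\left(LU^{-3}\right).
\]
On the other hand, $\cM^-(\sigma,V)=\cM^-(\sigma_1,V)-V^{-1}\log(\beta_1/\beta)+O(U^{-3})$. This proves the second line of~\eqref{eq:Goal}.
\end{proof}

\end{document}
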